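\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\dK}{d_{\rm Kol}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Stable approximation of dependent sums]{Exact rates of stable approximation for dependent sums in Wasserstein-1 and Kolmogorov distances}
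\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(1,2)$, let $(X_t)$ be a stationary sequence with moments of all orders below $\alpha$ and exponentially decaying dependence, and let $\mu$ be an $\alpha$-stable law. Large values of the sequence may occur in clusters. We bound the Wasserstein-1 distance between the normalized sum $n^{-1/\alpha}S_n$ and $\mu$, from above and from below, by a discrepancy $D(\lambda)$ which involves only two sums of about $(\log\lambda)^2$ terms. In particular, for $0<\rho<1/\alpha$,
\[
d_W\big(\mathcal L(n^{-1/\alpha}S_n),\mu\big)=O(n^{-\rho})\quad\Longleftrightarrow\quad D(\lambda)=O(\lambda^{\alpha\rho}),
\]
and the same rate then holds in Kolmogorov distance.

As an application, we find the exact order of both distances for Kesten's recursion $X_t=A_tX_{t-1}+B_t$ when $A_t$ has a density. It is $n^{1-\sigma/\alpha}(\log n)^{k-1}$, where $\sigma\le2$ and $k$ are read from the poles of two explicit meromorphic functions. Three examples show that the squared ARCH(1) process converges at the rate $n^{-(2-\alpha)/\alpha}$ of independent Pareto variables, and that every slower polynomial rate also occurs.
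\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\in\Z}$ be a strictly stationary sequence with a finite mean, and denote
\[
S_n=\sum_{t=1}^n(X_t-\E X_0).
\]
For independent summands with a third moment, the Berry--Esseen theorem gives the rate $n^{-1/2}$ in the central limit theorem. If instead the tails are of order $x^{-\alpha}$ with $\alpha\in(1,2)$, the limit is stable and there is no universal rate. Hall \cite{Hall} obtained two-sided bounds in Kolmogorov distance. Xu \cite{Xu} developed Stein's method for this problem and bounded the Wasserstein-1 distance by a discrepancy between two kernels, which gives $n^{-(2-\alpha)/\alpha}$ for Pareto summands. This approach now covers asymmetric, non-integrable and multivariate limits \cite{CNX,CNXYZ,CNXY}, and rates in relative entropy are given in \cite{CCWX}. In all these works the summands are independent.

Many heavy-tailed sequences are dependent, and their large values arrive in clusters. The basic example is Kesten's recursion \cite{Kes,Gol}
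\begin{equation}\label{e:rec}
X_t=A_tX_{t-1}+B_t,
\end{equation}
which contains the squared ARCH(1) process. Here the heavy tail is produced by the dependence itself. Stable limit theorems with clusters are well understood \cite{Jak,DH,BJMW}; for \eqref{e:rec} see Guivarc'h and Le Page \cite{GLP}. Much less is known about rates. The closest work that we know is that of Heinrich on $m$-dependent and $\psi$-mixing sequences \cite{He82,He87}, and neither class contains \eqref{e:rec} in general. The rates in \cite[Theorem 3.2]{Gol} and \cite{BDP} concern the tail of $X_0$, not the sums.

In this paper we determine the rate under exponentially decaying dependence, with no restriction on clusters. There are two theorems. The first gives a necessary and sufficient condition for every polynomial rate slower than $n^{-1/\alpha}$, which is the limit imposed by lattice variables. It also shows that such a Wasserstein rate passes to the Kolmogorov distance without the usual loss of a square root. The second gives the exact order of convergence for \eqref{e:rec}. We do not treat $\alpha\le1$, polynomially decaying dependence, or matrix recursions, and in the second theorem $A_t$ must have a density.

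Our first example is the squared ARCH(1) process. Its rate is $n^{-(2-\alpha)/\alpha}$, and we find the exact constant. The constant contains the usual formula for the long-run variance, evaluated in a range where that variance is infinite and the formula is negative.

In the second example $A_t$ changes sign. The rate is then set by a real root of $\E[\sgn(A_0)|A_0|^s]=1$, and its exponent can be any number in $(0,(2-\alpha)/\alpha]$. In the third example $A_t$ is lognormal. The rate is set by a pair of complex roots of $\E A_0^s=1$, and it can be an arbitrarily small power of $n$.

We now describe the method, which is Fourier-analytic. Let $\varphi_n$ be the characteristic function of $S_n$. At frequencies of size $\lambda$ we cut the sum into blocks of length $m\approx(\log\lambda)^2$ and show that
\[
\varphi_n\approx\exp(n\Psi_\lambda),\qquad \Psi_\lambda=\frac1m\log\frac{\varphi_{2m}}{\varphi_m}.
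\]
The quotient cancels the clusters cut by the ends of a block. This idea comes from \cite{Jak,BJMW}, and the recursion by which we prove the factorization is adapted from \cite{He82}. We make all estimates in a local Wiener algebra. Its norm is strong enough to control the Wasserstein distance, and is in turn controlled by it, so one computation gives both the upper and the lower bound.

For \eqref{e:rec}, $\Psi_\lambda$ is expressed through a function $\Lambda$ whose leading term gives the limit law found in \cite{GLP,BJMW}. In the spirit of Goldie's implicit renewal theory \cite{Gol}, $\Lambda$ satisfies a renewal equation in the frequency. We expand its solution by Wiener's lemma, as Stone \cite{Sto} did for renewal measures.

Section \ref{s:main} states the results and Section \ref{s:ex} gives the examples. The two theorems are proved in Sections \ref{s:p1} and \ref{s:p2}, using three propositions which are proved in Section \ref{s:prop}. The appendix contains a computation for the first example and the proofs of two lemmas.

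\section{Main results}\label{s:main}

Fix $\alpha\in(1,2)$. Let $\mu$ be a centered $\alpha$-stable law with distribution function $F$, density $\varrho$ and characteristic function $e^{-\psi}$. Thus $\psi(u)=|u|^\alpha\psi(\sgn u)$ and $\Re\psi(1)>0$. Let $F_n$ be the distribution function of $n^{-1/\alpha}S_n$. The Wasserstein-1 and Kolmogorov distances between the two laws are
\[
d_W(n)=\|F_n-F\|_{L^1},\qquad \dK(n)=\|F_n-F\|_{L^\infty}.
\]
The letters $C,c$ denote positive constants which do not depend on $n$ or $\lambda$ and may change from line to line. We assume:
\begin{itemize}
\item[(H1)] $\E|X_0|^p<\infty$ for every $p\in(0,\alpha)$.
\item[(H2)] If $I,J\subset\Z$ are finite with $\min J-\max I\ge m\ge1$, and $f,g$ are bounded by $1$ and $1$-Lipschitz for the $\ell^1$ norm, then
\[
\big|\Cov\big(f((X_t)_{t\in I}),g((X_t)_{t\in J})\big)\big|\le C(|I|+|J|)e^{-cm}.
\]
\end{itemize}
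Condition (H2) is a weak dependence condition in the sense of \cite{DL}. It holds under strong mixing with an exponential rate. It also holds for functions of an i.i.d.\ sequence which are approximated in $L^1$, with error $Ce^{-cm}$, by functions of the last $m$ innovations.

For $\lambda>0$, let $\mathcal A_\lambda$ be the set of restrictions to $[-\lambda,\lambda]$ of the transforms $\hat\nu(u)=\int e^{iux}\nu(\dif x)$ of finite complex measures, with
\[
\|f\|_\lambda=\inf\{|\nu|(\R):\ \hat\nu=f\text{ on }[-\lambda,\lambda]\}.
\]
Put $\varphi_n(u)=\E e^{iuS_n}$ and $m=m(\lambda)=\lceil(\log\lambda)^2\rceil$. By Lemma \ref{l:norm} below, there is $\lambda_*>0$ such that $\varphi_m$ and $\varphi_{2m}$ are within $1/2$ of $1$ in $\mathcal A_\lambda$ for $\lambda\le\lambda_*$. For such $\lambda$ we define, with principal logarithms,
\begin{equation}\label{e:D}
\Psi_\lambda=\frac1m(\log\varphi_{2m}-\log\varphi_m),\qquad D(\lambda)=\lambda^{-\alpha}\|\Psi_\lambda+\psi\|_\lambda .
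\end{equation}

Our first result compares the two distances with this discrepancy.

\begin{theorem}\label{t:1}
Assume {\rm(H1)} and {\rm(H2)}, and let $\e>0$.

{\rm(i)} If $D(\lambda)\to0$ as $\lambda\to0$, then
\[
d_W(n)+\dK(n)\le C\sum_{j\in\Z:\ 2^jn^{-1/\alpha}\le\lambda_*}2^{(\alpha-1)j}e^{-c2^{\alpha j}}D(2^jn^{-1/\alpha})+Cn^{-1/\alpha+\e}.
\]

{\rm(ii)} If $d_W(n)\to0$, then for all small $\lambda$,
\[
D(\lambda)\le C\,d_W(\lfloor\lambda^{-\alpha}\rfloor)+C\lambda^{1-\e}.
\]
\end{theorem}

\begin{corollary}\label{c:1}
Assume {\rm(H1)} and {\rm(H2)}, and let $0<\rho<1/\alpha$. Then $d_W(n)=O(n^{-\rho})$ if and only if $D(\lambda)=O(\lambda^{\alpha\rho})$. In that case $\dK(n)=O(n^{-\rho})$.
\end{corollary}

\begin{remark}
The range of $\rho$ cannot go beyond $1/\alpha$, since $d_W(n)\ge cn^{-1/\alpha}$ when $X_0$ is integer valued.
\end{remark}

\begin{remark}
$D$ can be bounded by an $L^1$ discrepancy like that of \cite{Xu}. For a measure $\nu$, put $T_\nu(x)=\nu(x,\infty)$ for $x>0$ and $T_\nu(x)=-\nu(-\infty,x)$ for $x<0$. Let $\nu_k$ be the law of $S_k$, let $\nu_*$ be the L\'evy measure of $\mu$, and let $T=(T_{\nu_{2m}}-T_{\nu_m})/m-T_{\nu_*}$. Integration by parts gives $(\varphi_{2m}-\varphi_m)/m+\psi=iu\int(e^{iux}-1)T(x)\dif x$. By Lemma \ref{l:norm},
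\[
D(\lambda)\le C\lambda^{1-\alpha}\int_\R\min(1,\lambda|x|)\,|T(x)|\dif x+C\lambda^{\alpha-\e}.
\]
\end{remark}

We turn to \eqref{e:rec}. Let $(A_t,B_t)_{t\in\Z}$ be i.i.d.\ copies of a pair $(A,B)$ of real random variables such that
\begin{itemize}
\item[(K)] $A$ has a density, $\E|A|^\alpha=1$, $\E(A^4+B^4)<\infty$, and $\PP(Ax+B=x)<1$ for every $x\in\R$.
\end{itemize}
Write $\langle x\rangle_+^s=|x|^s$, $\langle x\rangle_-^s=\sgn(x)|x|^s$ and $M_\pm(s)=\E\langle A\rangle_\pm^s$. By strict convexity, $M_+<1$ on $(0,\alpha)$, $M_+'(\alpha)>0$ and $\E A^2>1$. The stationary solution is $X_t=\sum_{j\ge0}A_t\cdots A_{t-j+1}B_{t-j}$. It satisfies (H1), and truncating the series shows that it satisfies (H2). Put
\[
X=X_0,\quad X'=A_0X_{-1},\quad V=1+A_1+A_1A_2+\cdots,\quad a=\E A,\quad \bar x=\E X=\frac{\E B}{1-a}.
\]
We need the following classical result.

\begin{theorem}[{\cite{Kes}, \cite[Theorem 4.1]{Gol}}]\label{t:G}
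Under {\rm(K)}, the limits $c_\pm=\lim_{x\to\infty}x^\alpha\PP(\pm X>x)$ exist, and
\[
c_++c_-=\frac{\E(|X|^\alpha-|X'|^\alpha)}{\alpha M_+'(\alpha)}>0.
\]
If $A>0$ a.s., then $c_+-c_-=\E(\langle X\rangle_-^\alpha-\langle X'\rangle_-^\alpha)/(\alpha M_+'(\alpha))$.
\end{theorem}

For $1<\Re s<1+\alpha$ define
\[
N_\pm(s)=\E\big[\langle X\rangle_\pm^s-\langle X'\rangle_\pm^s\big]\;\E\big[\langle V\rangle_\pm^s-\langle V-1\rangle_\pm^s\big],\qquad
\Xi_\pm(s)=\frac{N_\pm(s)}{1-M_\pm(s)}.
\]
By the mean value theorem and $X-X'=B_0$, both expectations converge and are holomorphic in this strip. Put also
\[
\Gamma_+(s)=\Gamma(-s)\cos\frac{\pi s}2,\qquad \Gamma_-(s)=-\Gamma(-s)\sin\frac{\pi s}2 .
\]
Let $K_+=N_+(\alpha)/M_+'(\alpha)$. Let $K_-=N_-(\alpha)/M_+'(\alpha)$ if $A>0$ a.s., and $K_-=0$ otherwise. Theorem \ref{t:G}, applied to $X$ and to $V$, gives $K_+>0$ and $|K_-|\le K_+$. Hence
\begin{equation}\label{e:psi}
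\psi(u)=-|u|^\alpha\big(K_+\Gamma_+(\alpha)+i\sgn(u)K_-\Gamma_-(\alpha)\big)
\end{equation}
is the exponent of a centered stable law $\mu$.

By the Riemann--Lebesgue lemma, $M_\pm(s)\to0$ as $|\Im s|\to\infty$, uniformly for $1\le\Re s\le3$. So $1-M_\pm$ has finitely many zeros there. Let $\mathcal P_\pm$ be the finite set of poles of $\Xi_\pm$ in $\alpha<\Re s\le2$. Define
\[
\sigma=\min\big(\{2\}\cup\{\Re z:\ z\in\mathcal P_+\cup\mathcal P_-\}\big),
\]
and let $k$ be the highest order of such a pole with real part $\sigma$, with $k=1$ if there is none. Our second main result is the following.

\begin{theorem}\label{t:2}
Assume {\rm(K)}, and let $\mu$ be given by \eqref{e:psi}. For all large $n$,
\[
c\,n^{1-\sigma/\alpha}(\log n)^{k-1}\le d_W(n),\ \dK(n)\le C\,n^{1-\sigma/\alpha}(\log n)^{k-1}.
\]
If $\mathcal P_+=\mathcal P_-=\emptyset$, then, both in $L^1(\R)$ and in $L^\infty(\R)$,
\begin{equation}\label{e:edge}
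n^{\frac{2-\alpha}\alpha}(F_n-F)\to\frac v2\,\varrho',\qquad v=\frac{1+a}{1-a}\cdot\frac{\Var(\bar xA+B)}{1-\E A^2}<0 .
\end{equation}
\end{theorem}

The last hypothesis holds whenever the equations $M_\pm(s)=1$ have no root with $\alpha<\Re s\le2$. Since $\varrho$ is unimodal \cite{Yam}, \eqref{e:edge} gives $d_W(n)\sim|v|\,\|\varrho\|_{L^\infty}\,n^{-(2-\alpha)/\alpha}$.

The following properties of the norm are used throughout. They are proved in the appendix.

\begin{lemma}\label{l:norm}
{\rm(a)} $\mathcal A_\lambda$ is a commutative Banach algebra with unit, and its norm dominates the supremum norm. Characteristic functions have norm at most $1$, and $\|f(b\,\cdot)\|_\lambda=\|f\|_{|b|\lambda}$ for $b\ne0$.

{\rm(b)} If $f$ is Lipschitz on $[-\lambda,\lambda]$, then $\|f\|_\lambda\le C\sup|f|+C(\lambda\sup|f|\,\sup|f'|)^{1/2}$.

{\rm(c)} For $j=1,2,3$ and $x\in\R$,
\[
\Big\|e^{iux}-\sum_{l<j}\frac{(iux)^l}{l!}\Big\|_\lambda\le C\min\{(\lambda|x|)^{j-1},(\lambda|x|)^j\}.
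\]
\end{lemma}

By (c), the map $x\mapsto e^{iux}$ is continuous into $\mathcal A_\lambda$. Expectations of such functions are therefore Bochner integrals, and $\|\E f\|_\lambda\le\E\|f\|_\lambda$. For functions of $u$, the symbol $O(\cdot)$ refers to $\|\cdot\|_\lambda$.

\section{Three examples}\label{s:ex}

Throughout this section $Z$ and $Z_t$ are independent standard normal variables.

\medskip
\noindent{\bf Example 1: The squared ARCH(1) process.}
Let $X_t=(b+aX_{t-1})Z_t^2$ with $b>0$ and $3^{-1/2}<a<1$. Then $A=aZ^2$, $B=bZ^2$ and
\[
M_\pm(s)=\pi^{-1/2}(2a)^s\,\Gamma(s+\tfrac12).
\]
Since $M_+(1)=a<1<3a^2=M_+(2)$, condition (K) holds with some $\alpha\in(1,2)$. We check in the appendix that $\alpha$ is the only root of $M_+(s)=1$ with $1\le\Re s\le2$. Here $\bar xA+B=\bar xZ^2$ with $\bar x=b/(1-a)$, so Theorem \ref{t:2} gives
\[
d_W(n)\sim\frac{2b^2(1+a)}{(1-a)^3(3a^2-1)}\,\|\varrho\|_{L^\infty}\,n^{-\frac{2-\alpha}\alpha},
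\]
and $\dK(n)$ has the same order. This is the order obtained in \cite{Xu} for independent Pareto variables.

\medskip
\noindent{\bf Example 2: Multipliers that change sign.}
Let $B=1$ and $A=\xi e^{Z-\alpha/2}$, where $\xi=\pm1$ is independent of $Z$ and $\PP(\xi=-1)=q\in(0,1/2)$. Then $M_+(s)=e^{s(s-\alpha)/2}$ and $M_-=(1-2q)M_+$. The limit is symmetric.

The roots of $M_\pm(s)=1$ with $\Re s>1$ are among the points
\[
\frac\alpha2+\Big(\frac{\alpha^2}4+2\ell_\pm+4\pi ij\Big)^{1/2},\qquad j\in\Z,\quad \ell_+=0,\quad \ell_-=-\log(1-2q).
\]
For $j\neq0$ the real part exceeds $\sqrt{2\pi}>2$. The only candidate for a pole is thus the simple real zero $s_q=\alpha/2+(\alpha^2/4+2\ell_-)^{1/2}$ of $1-M_-$. If $s_q\le2$, it is a pole: the function $x\mapsto\langle x\rangle_-^{s_q}$ is strictly increasing, so $N_-(s_q)>0$. Both distances are therefore of exact order
\[
n^{1-\min(s_q,2)/\alpha}.
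\]
As $q$ varies, $s_q$ runs over $(\alpha,\infty)$. Every rate $n^{-\rho}$ with $0<\rho\le(2-\alpha)/\alpha$ occurs.

\medskip
\noindent{\bf Example 3: Lognormal multipliers.}
Let $B=1$ and $A=e^{\theta Z-\alpha\theta^2/2}$. Then $M_\pm(s)=e^{\theta^2s(s-\alpha)/2}$, and the roots of $M_\pm(s)=1$ with $\Re s>1$ are
\[
s_j=\frac\alpha2+\Big(\frac{\alpha^2}4+\frac{4\pi ij}{\theta^2}\Big)^{1/2},\qquad j\in\Z .
\]
They are simple, and $\Re s_j$ increases with $|j|$. If $\Re s_1>2$, as happens for small $\theta$, then \eqref{e:edge} holds.

Now let $\theta\to\infty$, so that $s_1\to\alpha$. Here $X$ and $V$ have the same law. For $x\ge0$, $1\le\Re s\le2$ and $|s|\le3$ we have $|(1+x)^s-x^s-1|\le Cx$. Moreover $\E(V-1)=a/(1-a)\to0$. Hence $N_\pm(s_1)\to1$, and $s_1$ is a pole for large $\theta$. The exact order is then $n^{1-\Re s_1/\alpha}$, where
\[
\frac{\Re s_1}\alpha-1=\frac{16\pi^2}{\alpha^4\theta^4}+O(\theta^{-8}).
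\]
So smooth positive multipliers with all moments can give an arbitrarily small exponent.

\section{Proof of Theorem \ref{t:1}}\label{s:p1}

\subsection{Factorization and smoothing}
From now on $m=m(\lambda)$ and $\delta=m\lambda$. The main step is the next proposition, which is proved in Section \ref{s:prop}. It makes no reference to $\mu$.

\begin{proposition}\label{p:fac}
Assume {\rm(H1)} and {\rm(H2)}. Fix $p\in(1,\alpha)$ and an integer $L\ge1$. For all small $\lambda$ and all $1\le n\le\lambda^{-L}$,
\[
\varphi_n=\exp(n\Psi_\lambda+\vartheta)+r,\qquad \|\vartheta\|_\lambda\le C(\delta+n\delta^{1+p}),\qquad \|r\|_\lambda\le C\lambda^L .
\]
\end{proposition}

Fix a smooth even function $\chi$ which equals $1$ on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. Put $\chi_\lambda(u)=\chi(u/\lambda)-\chi(2u/\lambda)$. It is supported in $\lambda/8\le|u|\le\lambda/2$. The following smoothing inequalities are proved in the appendix.

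\begin{lemma}\label{l:sm}
Let $P$ be a distribution function. Let $Q$ be a $C^1$ function with $Q'\in L^1\cap L^\infty$, $Q(-\infty)=0$ and $Q(\infty)=1$. Suppose that $P-Q\in L^1$ has integral zero, and let $\Delta(u)=\int e^{iux}\dif(P-Q)(x)$. For $T>0$, with sums over $\lambda\in\{T,T/2,T/4,\dots\}$,
\begin{align*}
\|P-Q\|_{L^1}&\le C\sum_\lambda\lambda^{-1}\|\chi_\lambda\Delta\|_\lambda+CT^{-1}\|Q'\|_{L^1},\\
\|P-Q\|_{L^\infty}&\le C\sum_\lambda\|\chi_\lambda\Delta\|_\lambda+CT^{-1}\|Q'\|_{L^\infty}.
\end{align*}
\end{lemma}

\subsection{Proof of Theorem \ref{t:1}}
We may assume that $\e<1/2$. Choose $p\in(1,\alpha)$ so close to $\alpha$ that $\delta^{1+p}\le\lambda^{1+\alpha-\e}$ for small $\lambda$, and take $L\ge2/\e$. With the notation of Proposition \ref{p:fac}, put
\[
E=n(\Psi_\lambda+\psi)+\vartheta,\qquad \Delta=\varphi_n-e^{-n\psi}.
\]
Then, for small $\lambda$ and $n\le\lambda^{-L}$,
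\begin{equation}\label{e:E}
\Delta=e^{-n\psi}(e^E-1)+r,\qquad \big|\,\|E\|_\lambda-n\lambda^\alpha D(\lambda)\big|\le C(\delta+n\lambda^{1+\alpha-\e}).
\end{equation}

(i) It suffices to consider large $n$. Apply Lemma \ref{l:sm} to $P(x)=F_n(n^{-1/\alpha}x)$ and $Q(x)=F(n^{-1/\alpha}x)$. Take $T\in(n^{-\e}/2,n^{-\e}]$ of the form $2^jn^{-1/\alpha}$ with $j\in\Z$. Since $d_W(n)=n^{-1/\alpha}\|P-Q\|_{L^1}$, the terms with $T^{-1}$ contribute $O(n^{-1/\alpha+\e})$ to both distances.

Let $p_0=(1+\alpha)/2$ and $K=p_0/(p_0-1)$. Both laws are centered and have $p_0$-th moment $O(n^{p_0})$. Lemma \ref{l:norm}(c) thus gives $\|\Delta\|_\lambda\le C(n\lambda)^{p_0}$. So the terms with $\lambda<n^{-K}$ contribute $O(n^{-1/\alpha})$ to $d_W(n)$ and $O(n^{-K})$ to $\dK(n)$.

Now let $n^{-K}\le\lambda\le T$. Then $n\le\lambda^{-L}$, so \eqref{e:E} applies. By Lemma \ref{l:norm}(b) there is $c_0>0$ with $\|\chi_\lambda e^{-n\psi}\|_\lambda\le Ce^{-2c_0n\lambda^\alpha}$. Since $D(\lambda)\to0$, we have $\|E\|_\lambda\le c_0n\lambda^\alpha+1$ for large $n$. The inequality $\|e^E-1\|_\lambda\le\|E\|_\lambda e^{\|E\|_\lambda}$ now yields
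\begin{equation}\label{e:band}
\|\chi_\lambda\Delta\|_\lambda\le Ce^{-c_0n\lambda^\alpha}\big[n\lambda^\alpha\big(D(\lambda)+\lambda^{1-\e}\big)+\delta\big]+C\lambda^L .
\end{equation}
Write $\lambda=2^jn^{-1/\alpha}$, so that $n\lambda^\alpha=2^{\alpha j}$. To bound $d_W(n)$ we multiply \eqref{e:band} by $2^{-j}$ and sum over $j$. To bound $\dK(n)$ we sum it directly. In both cases the terms containing $D$ are at most the sum in the theorem, with $c=c_0/2$. The terms containing $\lambda^{1-\e}$ give $O(n^{-(1-\e)/\alpha})$. There are $O(\log n)$ values of $j$, and $m=O(\log^2n)$, so the remaining terms give $O(n^{-1/\alpha}\log^3n)$. This proves (i).

(ii) Let $n=\lfloor\lambda^{-\alpha}\rfloor$, and keep $P$ and $Q$ as above. We have $\Delta(u)=-iu\int e^{iux}(P-Q)(x)\dif x$ and $\|u\|_\lambda\le C\lambda$. Hence $\|\Delta\|_\lambda\le Cd_W(n)$. Also $\|n\psi\|_\lambda\le C$. By \eqref{e:E},
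\[
\|e^E-1\|_\lambda=\|e^{n\psi}(\Delta-r)\|_\lambda\le C(d_W(n)+\lambda^L),
\]
which is less than $1/2$ for small $\lambda$. The function $E$ is continuous on $[-\lambda,\lambda]$, and $E(0)=\vartheta(0)$ is small. So $E$ is the principal logarithm of $e^E$, and $\|E\|_\lambda\le C(d_W(n)+\lambda^L)$. The second relation in \eqref{e:E} gives (ii). \qed

\section{Proofs of Theorem \ref{t:2} and Corollary \ref{c:1}}\label{s:p2}

Assume (K), and define
\[
\Lambda(u)=\E\big[e^{iuXV}-e^{iuX'V}\big].
\]
The first of the next two propositions computes $\Psi_\lambda$ in terms of $\Lambda$, and the second expands $\Lambda$.

\begin{proposition}\label{p:block}
For every $p\in(1,\alpha)$, as $\lambda\to0$,
\[
\Psi_\lambda=\Lambda(u)-iu\bar x+\frac{1+a}{2(1-a)}\,\bar x^2u^2+O(\delta^{1+p}).
\]
\end{proposition}

For $u>0$ put
\[
R_\pm(u)=-\sum_{z\in\mathcal P_\pm}\Res_{s=z}\,u^s\,\Gamma_\pm(s)\Xi_\pm(s),\qquad \tau=-\frac{1+a}{2(1-a)}\cdot\frac{\E[B^2+2\bar xAB]}{1-\E A^2}.
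\]

\begin{proposition}\label{p:ren}
There is $\beta\in(2,1+\alpha)$ such that, as $\lambda\to0$,
\[
\Lambda(u)-iu\bar x=-\psi(u)+\tau u^2+R_+(|u|)+i\sgn(u)R_-(|u|)+O(\lambda^\beta).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:2}]
Since $\E(\bar xA+B)=\bar x$, we have $\tau+\frac{1+a}{2(1-a)}\bar x^2=-v/2$. By (K) the variable $\bar xA+B$ is not constant, so $v<0$. Take $p\in(\beta-1,\alpha)$. The two propositions give
\begin{equation}\label{e:R}
\Psi_\lambda+\psi=R+O(\lambda^\beta),\qquad R(u)=-\frac v2u^2+R_+(|u|)+i\sgn(u)R_-(|u|).
\end{equation}
In the strip $1<\Re s<3$ the functions $\Gamma_\pm$ have no zero. Their only pole there is that of $\Gamma_+$ at $2$, and $2\notin\mathcal P_+$. So a pole $z\in\mathcal P_\pm$ of order $l$ contributes to $R_\pm$ the function $u^z$ times a polynomial in $\log u$ of exact degree $l-1$.

Put $r_n=n^{1-\sigma/\alpha}(\log n)^{k-1}$. By Lemma \ref{l:norm}(b), $D(\lambda)\le C\lambda^{\sigma-\alpha}|\log\lambda|^{k-1}$. Since $\sigma/\alpha-1<1/\alpha$, Theorem \ref{t:1}(i) gives the upper bounds.

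For the lower bounds, apply Proposition \ref{p:fac} with $\lambda=n^{-1/\alpha}$ and $L=2$. By \eqref{e:R}, uniformly in $t\in[1/2,1]$,
\begin{equation}\label{e:low}
e^{\psi(t)}\varphi_n(tn^{-1/\alpha})-1=nR(tn^{-1/\alpha})+o(r_n)=r_n\sum_{z\in\mathcal Z}b_z\,n^{-i\Im z/\alpha}\,t^z+o(r_n).
\end{equation}
Here $\mathcal Z$ is a finite subset of the line $\Re z=\sigma$, and the $b_z$ do not depend on $n$.

We claim that some $b_z$ is nonzero. If $\sigma=2$ and $k=1$, then $\Re b_2=-v/2\neq0$. Otherwise take a pole $z$ of order $k$ with $\Re z=\sigma$. Let $b^\pm$ be the coefficient of $u^z(\log u)^{k-1}$ in $R_\pm$, so that $(b^+,b^-)\ne(0,0)$. The functions $R_\pm$ are real. Hence the corresponding coefficients of $R$ at $z$ and $\bar z$ are $b^++ib^-$ and $\overline{b^+}+i\overline{b^-}$, and they cannot both vanish.

Fix $z_0$ with $b_{z_0}\neq0$. The functions $t^z$ are linearly independent on $(1/2,1)$. So there is $w\in C_c^\infty(1/2,1)$ such that $\int w(t)t^z\dif t$ equals $1$ for $z=z_0$ and $0$ for the other $z\in\mathcal Z$. Let $h(x)=\int w(t)e^{\psi(t)+itx}\dif t$, a Schwartz function. By \eqref{e:low},
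\[
\big|\E h(n^{-1/\alpha}S_n)-\mu(h)\big|=|b_{z_0}|r_n+o(r_n).
\]
The left side is at most $\|h'\|_{L^\infty}d_W(n)$, and also at most $\|h'\|_{L^1}\dK(n)$. This gives the lower bounds.

Finally, suppose that $\mathcal P_\pm=\emptyset$, so that $R=-vu^2/2$. We repeat the proof of Theorem \ref{t:1}(i) with
\[
Q(x)=\Big(F+\frac v2n^{1-2/\alpha}\varrho'\Big)(n^{-1/\alpha}x),
\]
whose Fourier--Stieltjes transform is $e^{-n\psi}(1+nR)$. The extra term has norm $O(n\lambda^2)$ for $\lambda<n^{-K}$, so the bound for these $\lambda$ is unchanged. For the other $\lambda$ we use
\[
\|e^E-1-nR\|_\lambda\le\|E-nR\|_\lambda+\|E\|_\lambda^2e^{\|E\|_\lambda}.
\]
By \eqref{e:R}, the square bracket in \eqref{e:band} is then replaced by $n\lambda^\beta+n^2\lambda^4+\delta$. After summation,
\[
F_n-F-\frac v2n^{1-2/\alpha}\varrho'=O\big(n^{1-\beta/\alpha}+n^{2-4/\alpha}+n^{-1/\alpha+\e}\big)
\]
in $L^1$ and in $L^\infty$. For small $\e$ this is $o(n^{1-2/\alpha})$, which proves \eqref{e:edge}.
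\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
Take $\e<1/\alpha-\rho$, so that also $\e<1-\alpha\rho$. If $D(\lambda)=O(\lambda^{\alpha\rho})$, the sum in Theorem \ref{t:1}(i) is $O(n^{-\rho})$. The converse follows from Theorem \ref{t:1}(ii).
\end{proof}

\section{Proofs of Propositions \ref{p:fac}, \ref{p:block} and \ref{p:ren}}\label{s:prop}

Write $p'=p/(p-1)$, so that $p'>p$. We call a quantity \emph{negligible} if it is smaller than every power of $\lambda$ as $\lambda\to0$. Since $m\ge(\log\lambda)^2$, the quantity $\lambda^{-C}e^{-cm}$ is negligible.

\subsection{Proof of Proposition \ref{p:fac}}
Put $H=2L+3$ and $J=2H$. Write $n=Nm+n_0$ with $0\le n_0<m$.

\emph{Step 1: products of consecutive blocks.} Let $Y_l=S_{lm}-S_{(l-1)m}$, and set
\[
\eta_l=e^{iuY_l}-1,\qquad \xi_l=\min(1,\lambda|Y_l|).
\]
Then $\|\eta_l\|_\lambda\le C\xi_l$ and $\E\xi_l^{p'}\le\E\xi_l^p\le C\delta^p$.

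Let $j\le J+1$. Apply H\"older's inequality to $\xi_1\cdots\xi_j$, with exponent $p$ for the odd factors and $p'$ for the even ones. Blocks of the same parity are at distance at least $m$. By (H2), each of the two resulting expectations factorizes up to a negligible error. Hence
\begin{equation}\label{e:prod}
\E\,\xi_1\cdots\xi_j\le C\delta^{\lceil j/2\rceil+(p-1)\lfloor j/2\rfloor}.
\end{equation}
The same bound holds if the last block is shortened. Put $c_j=\E\,\eta_1\cdots\eta_j$. Using \eqref{e:prod}, and $\E Y_1=0$ for $c_1$, we obtain
\begin{equation}\label{e:c}
c_1,\ c_2=O(\delta^p),\qquad c_j=O(\delta^{1+p})\quad(3\le j\le J).
\end{equation}

\emph{Step 2: a recursion.} Let $\Pi_l=e^{iuS_{lm}}$ for $l\ge1$, and $\Pi_0=\Pi_{-1}=1$. Substituting $\Pi_i=\Pi_{i-1}(1+\eta_i)$ repeatedly, we get for $l\ge1$
\begin{equation}\label{e:tel}
\Pi_l=\Pi_{l-1}+\sum_{j=1}^{l\wedge J}\Pi_{l-j-1}\,\eta_{l-j+1}\cdots\eta_l+1_{\{l>J\}}\Pi_{l-J-1}\,\eta_{l-J}\cdots\eta_l .
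\end{equation}
Let $l\le\max(N,2)$. By \eqref{e:prod}, the last term has expectation $O(\delta^{H+1})=O(\lambda^H)$. In the $j$-th term of the sum, a whole block separates $\Pi_{l-j-1}$ from the product of the $\eta$'s. By (H2) their covariance is negligible, uniformly for $|u|\le\lambda$. Its derivative in $u$ is $O(n+m)$, so by Lemma \ref{l:norm}(b) it is negligible in $\mathcal A_\lambda$. Therefore $U_l=\E\Pi_l$ satisfies
\[
U_l=U_{l-1}+\sum_{j=1}^{l\wedge J}c_jU_{l-j-1}+e_l,\qquad \|e_l\|_\lambda\le C\lambda^H .
\]
Let $W_l$ solve the same recursion without $e_l$, with $W_{-1}=W_0=1$. By linearity,
\[
U_l=W_l+\sum_{i=1}^le_iW_{l-i-1}.
\]
We have $\|U_l\|_\lambda\le1$ and $\sum_i\|e_i\|_\lambda\le C\lambda^{L+3}$. Induction on $l$ gives $\|W_l\|_\lambda\le2$, and then
\begin{equation}\label{e:UW}
U_l=W_l+O(\lambda^{L+3}).
\end{equation}

\emph{Step 3: successive quotients.} Define $q_0=1$ and
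\[
q_l=1+\sum_{j=1}^{l\wedge J}c_j\,(q_{l-1}\cdots q_{l-j})^{-1}.
\]
By \eqref{e:c} and induction, $\|q_l-1\|_\lambda\le\sum_{j\le J}2^j\|c_j\|_\lambda\le C\delta^p\le1/2$. So all the inverses exist and have norm at most $2$. The recursion for $W_l$ shows that $W_l=q_1\cdots q_l$.

Since $\delta^{2p}\le\delta^{1+p}$, we get $q_l=1+c_1+c_2+O(\delta^{1+p})$ for every $l\ge2$. By \eqref{e:UW}, $\log q_2=\log W_2-\log W_1=m\Psi_\lambda+O(\lambda^{L+3})$. It follows that
\[
m\Psi_\lambda=O(\delta^p),\qquad \log q_l=m\Psi_\lambda+O(\delta^{1+p})\quad(l\ge2).
\]
Summing over $l$ gives $W_N=\exp\big(n\Psi_\lambda+O(\delta^p+n\delta^{1+p})\big)$.

\emph{Step 4: the last block.} Use \eqref{e:tel} with $l=N+1$, the last block now having length $n_0$. As in Step 2,
\[
\varphi_n=U_N+\sum_{j=1}^{(N+1)\wedge J}c_j'U_{N-j}+O(\lambda^H),
\]
where $c_j'=O(\delta)$ by \eqref{e:prod}. Now $W_{N-j}=W_N(q_N\cdots q_{N-j+1})^{-1}$. With \eqref{e:UW} this gives $\varphi_n=W_N(1+O(\delta))+O(\lambda^L)$, and the proposition follows. \qed

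\subsection{Proof of Proposition \ref{p:block}}
Write $e(x)=e^{iux}$. For real $y,z,w$, the identity $e(y)-1=iuy\int_0^1e(sy)\dif s$ gives
\[
\big\|e(w)(e(y)-1)(e(z)-1)+u^2yz\big\|_\lambda\le C\lambda^2|yz|\min\{1,\lambda(|y|+|z|+|w|)\}.
\]
For random $y,z,w$, H\"older's inequality and $\min(1,x)^{p'}\le x^p$ then yield
\begin{equation}\label{e:mix}
\big\|\E\big[e(w)(e(y)-1)(e(z)-1)\big]+u^2\E[yz]\big\|_\lambda\le C\lambda^{1+p}\|yz\|_{L^p}\big\||y|+|z|+|w|\big\|_{L^p}^{p-1}.
\end{equation}

Let $l\in\{m,2m\}$ and $\phi_l=\E e(X_1+\dots+X_l)$. For $1\le t\le l$ put
\[
V_t=1+A_{t+1}+\dots+A_{t+1}\cdots A_l,\quad y_t=\sum_{j=1}^{t-1}X_j,\quad z_t=B_tV_t,\quad w_t=A_tX_{t-1}V_t .
\]
Then $w_t+z_t=X_tV_t$. Also $y_t+w_t+z_t$ equals $y_{t+1}+w_{t+1}$ for $t<l$, and equals $X_1+\dots+X_l$ for $t=l$. Telescoping gives
\[
\phi_l=\E e(w_1)+\sum_{t=1}^l\E\big[e(w_t+z_t)-e(w_t)\big]+\sum_{t=1}^l\E\big[e(w_t)(e(y_t)-1)(e(z_t)-1)\big].
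\]

The $t$-th term of the first sum is $\Lambda$ with the series $V$ cut after $l-t+1$ terms. It differs from $\Lambda$ by $O(\lambda M_+(1)^{l-t})$. So the first sums for $l=2m$ and $l=m$ differ by $m\Lambda$ up to a negligible error. The two values of $\E e(w_1)$ differ by a negligible amount.

In the second sum, $y_t$ and $z_t$ are independent. Moreover $\|y_t\|_{L^p}\le Cm$, while $z_t$ and $w_t$ are bounded in $L^p$. By \eqref{e:mix} this sum is $-u^2Q_l+O(\delta^{1+p})$, where
\[
Q_l=\bar x^2\sum_{t=1}^l(t-1)(1-a^{l-t+1})=\bar x^2\Big[\frac{l^2}2-\frac{1+a}{2(1-a)}\,l+\frac a{(1-a)^2}\Big]+\text{negligible}.
\]

Finally $\phi_l-1=iul\bar x+O(\delta^p)$, so that
\[
\log\varphi_l=-iul\bar x+\log\phi_l=-iul\bar x+(\phi_l-1)+\tfrac12u^2l^2\bar x^2+O(\delta^{1+p}).
\]
The terms in $l^2$ cancel. Subtracting the cases $l=2m$ and $l=m$ and dividing by $m$ gives the result. \qed

\subsection{Proof of Proposition \ref{p:ren}}
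Choose $\beta\in(2,1+\alpha)$ such that $1-M_\pm$ has no zero with $2<\Re s\le\beta$. Then choose $p\in(\beta-1,\alpha)$.

\emph{Step 1: the renewal equation.} Let $V'=V-1$ and $Y=X'V+B_0V'$. If $A$ is independent of $V$, then $AV$ has the law of $V'$. Hence $G(u):=\Lambda(u)-\E\Lambda(Au)$ is given by
\begin{align*}
G(u)&=\E\big[e(XV)-e(X'V)-e(XV')+e(X'V')\big]\\
&=\E\big[e(X'V')(e(X')-1)(e(B_0V')-1)\big]+\E\big[e(Y)(e(B_0)-1)\big].
\end{align*}
Let $\lambda\le1$. The product $X'B_0V'=(A_0B_0)X_{-1}V'$ lies in $L^p$, because its three factors are independent and in $L^p$. By \eqref{e:mix}, the first term is $-u^2\E[X'B_0V']+O(\lambda^{1+p})$.

By Lemma \ref{l:norm}(c), the second term is $iu\E B-u^2\E[B_0^2/2+B_0Y]$, with an error at most
\[
C\,\E\big[\l ambda^3|B_0|^3+\lambda^3B_0^2|Y|+\lambda^{1+p}|B_0||Y|^p\big]\le C\lambda^{1+p}.
\]
The two coefficients of $u^2$ add up to $-\E[B_0(X'+B_0/2)]\,\E[2V'+1]=\tau(1-\E A^2)$. Thus
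\[
G(u)=iu\E B+\tau(1-\E A^2)u^2+O(\lambda^{1+p}).
\]

Now put
\[
\Lambda_1(u)=\Lambda(u)-iu\bar x-\tau u^2e^{-u^2},\qquad G_1(u)=\Lambda_1(u)-\E\Lambda_1(Au).
\]
We have $\E[XV-X'V]=\bar x$, $(1-a)\bar x=\E B$ and $\E A^4<\infty$. Therefore, for all $\lambda>0$,
\begin{equation}\label{e:G1}
\|\Lambda_1\|_\lambda\le C\lambda^p,\qquad \|G_1\|_\lambda\le C\min(\lambda,\lambda^{1+p}).
\end{equation}

Let $\Lambda_+=\Re\Lambda_1$ and $\Lambda_-=\Im\Lambda_1$, and define $G_\pm$ from $G_1$ in the same way. The functions with index $+$ are even and those with index $-$ are odd. They also satisfy \eqref{e:G1}.

Fix one sign and write $M=M_\pm$. Define continuous functions $f,h:\R\to\mathcal A_1$ by $f(x)=\Lambda_\pm(e^{-x}\,\cdot)$ and $h(x)=G_\pm(e^{-x}\,\cdot)$. Then
\[
f=h+\kappa*f,
\]
where $\kappa$ is the density of $\log|A|$, weighted by $\sgn A$ in the odd case. It satisfies $\int e^{sy}\kappa(y)\dif y=M(s)$.

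\emph{Step 2: its solution.} Wiener's lemma states that if $g\in L^1(\R)$ and $\hat g$ omits the value $1$, then $\hat g/(1-\hat g)$ is the Fourier transform of an $L^1$ function. For $b\in\{p,\beta\}$ it gives $w_b$ with $e^{by}w_b(y)\in L^1$ and
\[
\int e^{sy}w_b(y)\dif y=\frac{M(s)}{1-M(s)}\qquad(\Re s=b).
\]
The norm of $e^{px}f(x)$ is bounded, and $\int e^{py}|\kappa(y)|\dif y\le M_+(p)<1$. So iteration gives $f=h+w_p*h$.

Convolve $w_p$ and $w_\beta$ with a function in $C_c^\infty$, invert the transforms, and move the line of integration from $\Re s=p$ to $\Re s=\beta$. This is allowed because $M(s)\to0$ as $|\Im s|\to\infty$. We obtain, for almost every $y$,
\[
w_p(y)=w_\beta(y)-\sum_z\Res_{s=z}\frac{e^{-sy}}{1-M(s)},
\]
where $z$ runs over the zeros of $1-M$ with $p<\Re z<\beta$.

By \eqref{e:G1}, the norm of $e^{\beta x}h(x)$ is bounded, and $\tilde h(s)=\int e^{sy}h(y)\dif y$ converges absolutely for $1<\Re s<1+p$. Hence, in $\mathcal A_1$,
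\begin{equation}\label{e:f}
f(x)=-\sum_z\Res_{s=z}\frac{e^{-sx}\tilde h(s)}{1-M(s)}+O(e^{-\beta x}).
\end{equation}

\emph{Step 3: the residues.} For $1<\Re s<2$ and real $x$ we have the classical integrals
\[
\int_0^\infty\frac{\cos tx-1}{t^{s+1}}\dif t=\Gamma_+(s)\langle x\rangle_+^s,\qquad
\int_0^\infty\frac{\sin tx-tx}{t^{s+1}}\dif t=\Gamma_-(s)\langle x\rangle_-^s .
\]
For $1<\Re s<\alpha$ we also have
\[
(1-M_\pm(s))\,\E\langle V\rangle_\pm^s=\E\big[\langle V\rangle_\pm^s-\langle V'\rangle_\pm^s\big].
\]
For such $s$, Fubini's theorem shows that the value of $\tilde h(s)/(1-M(s))$ at a point $t\in(0,1]$ is
\[
t^s\int_0^\infty\frac{\Lambda_\pm(y)}{y^{s+1}}\dif y=
\begin{cases}
t^s\big(\Gamma_+(s)\Xi_+(s)-\frac\tau2\Gamma(1-\frac s2)\big)&\text{in the even case},\\[2pt]
t^s\,\Gamma_-(s)\Xi_-(s)&\text{in the odd case}.
\end{cases}
\]
By analytic continuation, the expression on the right represents it throughout $1<\Re s<1+p$. The term $\Gamma(1-s/2)$ contributes nothing to \eqref{e:f}, because its only pole in the strip is $2$ and $M_+(2)\ne1$.

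It remains to list the zeros. There is none with $p<\Re z<\alpha$, since $|M(z)|\le M_+(\Re z)<1$ there. As $A$ has a density, the only possible zero on $\Re z=\alpha$ is $\alpha$ itself. It is a simple zero of $1-M_+$, and it is a zero of $1-M_-$ exactly when $A>0$ a.s. Its contribution to $\Lambda_\pm(u)$, for $u>0$, is $K_\pm\Gamma_\pm(\alpha)u^\alpha$. By \eqref{e:psi}, the even and odd contributions combine to $-\psi$. The other zeros contribute $R_\pm$.

Taking $e^{-x}=\lambda$ in \eqref{e:f} and using $u^2e^{-u^2}=u^2+O(\lambda^4)$ completes the proof. \qed

\section{Appendix}

\subsection{The roots in Example 1}
Let $s=x+it$ with $1\le x\le2$, and put $y=x+1/2$. By symmetry we may assume $t\ge0$. By convexity, $M_+(x)<3$, and $\alpha$ is the only real root in $[1,2]$.

For $t\ge3$, the product formula for the Gamma function gives
\[
\frac{M_+(x)^2}{|M_+(s)|^2}=\prod_{j\ge0}\Big(1+\frac{t^2}{(y+j)^2}\Big)\ge\prod_{j=0}^4\Big(1+\frac9{(5/2+j)^2}\Big)>9 .
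\]
Hence $|M_+(s)|<1$.

For $0<t<3$, the derivative in $t$ of the argument of $M_+(s)$ is $\log(2a)+\Re(\Gamma'/\Gamma)(y+it)$. It is positive, because $2a>1$ and $\Re(\Gamma'/\Gamma)(y+it)\ge(\Gamma'/\Gamma)(3/2)>0$. Binet's formula gives, for $z=y+it$,
\[
\Big|\frac{\Gamma'}\Gamma(z)-\log z+\frac1{2z}\Big|\le\frac1{12y^2}\le\frac1{27},
\]
while $\Re\frac1{2z}\ge\frac1{15}$ and $|z|<4$. So the derivative is less than $\log8$. The argument therefore lies in $(0,3\log8)\subset(0,2\pi)$, and $M_+(s)\neq1$.

\subsection{Proof of Lemma \ref{l:norm}}
(a) The space $\mathcal A_\lambda$ is the quotient of the convolution algebra of finite measures by a closed ideal. The other statements follow from the definition.

(b) Extend $f$ to $\R$ so that it is linear on $[\lambda,2\lambda]$ and on $[-2\lambda,-\lambda]$, and vanishes for $|u|\ge2\lambda$. By the Cauchy--Schwarz and Plancherel relations, its inverse Fourier transform has $L^1$ norm at most $C(\|f\|_{L^2}\|f'\|_{L^2})^{1/2}$. This gives the bound.

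(c) By (b), $\|u\|_\lambda\le C\lambda$. For $\lambda|x|\le1$ use Taylor's formula with integral remainder. For $\lambda|x|>1$ estimate each term separately. \qed

\subsection{Proof of Lemma \ref{l:sm}}
Let $k_\lambda$ be the Schwartz function with transform $\chi(u/\lambda)$. Since $\int|xk_T(x)|\dif x=C/T$ and $\|Q'\|_{L^1}\ge1$,
\[
\|(P-Q)-(P-Q)*k_T\|_{L^1}\le CT^{-1}\|Q'\|_{L^1}.
\]
As $P-Q$ has integral zero, $(P-Q)*k_\lambda\to0$ in $L^1$ when $\lambda\to0$. So $(P-Q)*k_T$ is the sum of the functions $(P-Q)*(k_\lambda-k_{\lambda/2})$, whose transforms are $i\chi_\lambda(u)\Delta(u)/u$.

Choose a smooth function $g$, supported in $1/16\le|u|\le1$ and equal to $1/u$ for $1/8\le|u|\le1/2$. If $\hat\nu=\chi_\lambda\Delta$ on $[-\lambda,\lambda]$, then
\[
\chi_\lambda(u)\Delta(u)/u=\lambda^{-1}g(u/\lambda)\hat\nu(u)\qquad\text{on all of }\R .
\]
The corresponding function thus has $L^1$ norm at most $C\lambda^{-1}|\nu|(\R)$. This proves the first inequality.

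Esseen's inequality \cite[Section XVI.3]{Fel} gives
\[
\|P-Q\|_{L^\infty}\le C\int_{|u|\le T/4}\frac{|\Delta(u)|}{|u|}\dif u+CT^{-1}\|Q'\|_{L^\infty}.
\]
Since $\sum_\lambda\chi_\lambda(u)=1$ for $0<|u|\le T/4$, the second inequality follows. \qed

\end{document}
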